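\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\ee{\varepsilon}
\def\xx{{\bf x}}
\def\Cox{\hfill \Box}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Coarsening in one dimension]{Coarsening in One Dimension: \\
A short proof of Poisson invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazar and Pemantle proved that a deterministic coarsening process on an
interval acts on uniform random points, in law, as independent deletion
at rate~2.  We give a short proof with no analysis of collisions.  The
flow is Lipschitz in the Hausdorff metric, and the theorem then follows
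from an integration by parts in one variable.  The same Lipschitz
argument, in another coordinate, carries the result to the whole line
and yields the strong solution whose existence they conjectured.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In a foam or a polycrystal, large cells tend to absorb small ones, and
the pattern often keeps its statistical appearance while its scale
increases.  There are few models in which this {\bf self-similarity} can
be proved.  In the one studied by Lazar and Pemantle~\cite{LP}, the
cells are intervals.  Their endpoints, called {\em particles}, obey
\begin{equation} \label{eq:rule}
\frac{dx}{dt} = 2x - x^- - x^+ \, ,
\end{equation}
where $x^- < x < x^+$ are the current neighbors of $x$, and particles
that meet are merged.  Lazar and Pemantle showed that a Poisson
configuration remains Poisson, its intensity falling by the
factor~$e^{-2t}$.

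The purpose of this note is to derive their theorem from an observation
about a single particle.  Hold all the others still, and suppose that
the moving particle is uniformly distributed between its neighbors $a$
and $b$.  The equation $x' = 2x-a-b$ dilates $(a,b)$ about its midpoint.
At time $t$ the particle has therefore been absorbed with probability
$1-e^{-2t}$, whatever $a$ and $b$ are, and otherwise it is still
uniform.  Moving one particle is the same, in law, as deleting it at
rate~2.  When all the particles move, we would like to add up these
effects by the chain rule.  This requires the flow to be regular across
collisions, and a short maximum principle shows that it is.

\subsection*{Previous Work}
Nearest neighbor models of this kind were considered by
Mullins~\cite{Mu}.  The only earlier proof of the invariance theorem
known to us is the one in~\cite[Sections~4 and~5]{LP}.  It runs the flow
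backward, parametrizes the pre-images of a configuration by the times
and places of all collisions, computes their volume from Jacobians and
boundary fluxes, and sums over collision histories.  We use none of these
steps, and we do not need to know that multiple collisions have
probability zero.  Their observation that the fluxes add up to~2 has its
counterpart in our identity~\eqref{eq:parts}.  For the infinite system
we borrow, and reprove, their bound $e^{2t}$ on the growth of a cell.

The closest method is that of Kaspar and Rezakhanlou~\cite{KR}, who
identify the law of a system of sticky shocks by differentiating the
expectation of an evolved test function.  They work around the question
of how regular that function is in the initial positions; for the
present model, Lemma~\ref{lem:lip} answers it.  Integrating by parts in
one point at a time is a standard device for Poisson
processes~\cite{AKR}, and the Hausdorff metric has been used before for
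coalescing systems, for instance in~\cite{EMS}.  Helmers, Niethammer and
Vel\'azquez~\cite{HNV} construct infinite solutions of a related
coarsening model, and show that there uniqueness can fail.

\section{Results}
\label{sec:results}

On a finite interval we follow~\cite{LP} in placing an immobile particle
at each end; these two are not counted.  The main theorem is the
following.

\begin{thm}[{\cite[Theorem~2.1]{LP}}] \label{th:finite}
Start from $n$ independent uniform points of $[0,1]$.  At time $t$ the
number of particles is ${\rm Bin}\,(n,e^{-2t})$, and given this number
the configuration is distributed as that many independent uniform points.
\end{thm}

The proof occupies Sections~\ref{sec:stability} and~\ref{sec:invariance}.
Rule~\eqref{eq:rule} commutes with affine maps of space, and binomial
thinning takes Poisson variables to Poisson variables, so the theorem
has an immediate consequence.

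\begin{cor} \label{cor:poisson}
On $[-L,L]$, a Poisson configuration of intensity $\lambda$ evolves in
time $t$ to a Poisson configuration of intensity $\lambda e^{-2t}$.
\end{cor}

Section~\ref{sec:infinite} passes to the whole line.  Solutions there
are specified in Definition~\ref{def:solution}, and a {\em weak solution}
is a random solution, not assumed to be a function of its initial state.

\begin{thm}[{cf.\ \cite[Theorem~2.4]{LP}}] \label{th:line}
If a weak solution on $\R$ is Poisson of intensity $\lambda$ at time
zero, then it is Poisson of intensity $\lambda e^{-2t}$ at time $t$.
\end{thm}

Such solutions exist, and more is true.  Call a configuration on $\R$
{\em sublinear} if $x^+ - x = o(|x|)$ as the particle $x$ tends to
$\pm\infty$.  By the law of large numbers, Poisson configurations are
almost surely sublinear.  The next result thus
confirms~\cite[Conjecture~8.1]{LP}.

\begin{thm}[strong solution] \label{th:strong}
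Each sublinear configuration is the initial state of exactly one
solution.  The path of each particle is the limit as $L \to \infty$,
locally uniformly in time, of its path in the finite system on $[-L,L]$.
\end{thm}

We quote two facts from real analysis.  One is Rademacher's theorem: a
Lipschitz function on a cube is differentiable almost everywhere.  The
other, used whenever we integrate a differential inequality, is that a
continuous function is nonincreasing if it has a nonpositive right
derivative outside a countable set.

\section{Stability on a finite interval}
\label{sec:stability}

Let $\Delta$ be the collection of finite subsets of $[0,1]$ containing
$0$ and $1$.  We give it the Hausdorff metric: $d(\xi,\eta)$ is the least
$D$ such that each point of either set is within $D$ of a point of the
other.  The flow $\Phi_t$ on $\Delta$ is obtained by solving the linear
system~\eqref{eq:rule} until some particles meet, merging them, and
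starting again.  It satisfies $\Phi_{t+h} = \Phi_t \circ \Phi_h$.

We follow each particle for all time, letting merged particles travel
together.  Its path is continuous, has speed at most~1, and at every
time has right derivative given by~\eqref{eq:rule}.  To make this true
at the endpoints as well, we read off neighbors in the reflected set
$(\xi \cup -\xi) + 2\Z$, in which $0$ and $1$ lie midway between their
neighbors.  Reflection does not increase Hausdorff distance.

\begin{lem} \label{lem:neighbors}
Let $\xi$ and $\eta$ be subsets of $\R$ in which every point has a left
and a right neighbor.  Suppose each point of either set is within $D$ of
a point of the other.  If $x \in \xi$, $y \in \eta$ and $x - y = D$, then
$$x^- - y^- \geq -D \qquad \mbox{and} \qquad x^+ - y^+ \geq -D \, .$$
\end{lem}

\noindent{\sc Proof:} Take $p \in \xi$ within $D$ of $y^-$.  Then
$p < y + D = x$, so $x^- \geq p \geq y^- - D$.  Take $q \in \eta$ within
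$D$ of $x^+$.  Then $q > x - D = y$, so $y^+ \leq q \leq x^+ + D$.
$\Cox$

\begin{lem} \label{lem:lip}
For $\xi, \eta \in \Delta$ and $t \geq 0$, we have
$d(\Phi_t \xi, \Phi_t \eta) \leq e^{4t} \, d(\xi,\eta)$.
\end{lem}

\noindent{\sc Proof:} For each particle of $\xi$, and each particle of
$\eta$, form a pair with a nearest particle of the other configuration.
Keep these pairs for all time, and let $D(t)$ be the largest distance
within a pair at time $t$.  Then $D(0) = d(\xi,\eta)$ and
$D(t) \geq d(\Phi_t \xi, \Phi_t \eta)$.

Since $D$ is the maximum of finitely many functions $\pm (x(t) - y(t))$,
its right derivative at any time is that of one of the functions
attaining the maximum.  By symmetry, say this is $x - y$.
Lemma~\ref{lem:neighbors} gives
$$D' = 2(x-y) - (x^- - y^-) - (x^+ - y^+) \leq 4D \, ,$$
so $e^{-4t} D(t)$ is nonincreasing.
$\Cox$

\section{Invariance for finite configurations}
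\label{sec:invariance}

\noindent{\sc Proof of Theorem}~\ref{th:finite}:
For $\xx \in [0,1]^n$ write $S(\xx) := \{ 0, x_1, \ldots, x_n, 1 \}$; the
coordinates need not be ordered or distinct.  Fix a Lipschitz function
$f$ on $\Delta$ and let
$$u_n(t) := \int_{[0,1]^n} f(\Phi_t S(\xx)) \, d\xx \, .$$
Each $u_n$ is continuous, and $u_0$ is constant.  We will show that
\begin{equation} \label{eq:death}
u_n' = 2n \, (u_{n-1} - u_n) \, , \qquad n \geq 1 \, .
\end{equation}

Fix $t$ and put $G(\xx) := f(\Phi_t S(\xx))$.  By Lemma~\ref{lem:lip},
$G$ is Lipschitz on the closed cube.  Let $\xx(h)$ list the positions at
time $h$ of the particles started from $\xx$, and let $v_i$ be the initial
velocity of $x_i$.  The semigroup property gives
$u_n(t+h) = \int G(\xx(h)) \, d\xx$.  As speeds are at most~1, the
quotients $(G(\xx(h)) - G(\xx))/h$ are bounded.  By Rademacher's theorem
and bounded convergence, $u_n$ has right derivative
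\begin{equation} \label{eq:chain}
u_n'(t) = \sum_{i=1}^n \int_{[0,1]^n} v_i \,
   \frac{\partial G}{\partial x_i} \, d\xx \, .
\end{equation}

In the $i$th term, hold all coordinates other than $x_i$ fixed.  Together
with $0$ and $1$ they form a configuration $\xi$; set
$G_i := f(\Phi_t \xi)$.  While $x_i$ ranges over a cell $(a,b)$ of $\xi$,
its velocity is $2x_i - a - b$.  At $x_i = a$ and at $x_i = b$ the set
$S(\xx)$ is just $\xi$, so $G - G_i$ vanishes at both ends of the cell.
Integration by parts yields
\begin{equation} \label{eq:parts}
\int_a^b (2x_i - a - b) \, \frac{\partial G}{\partial x_i} \, dx_i
   = 2 \int_a^b (G_i - G) \, dx_i \, .
\end{equation}
Add over the cells and integrate out the other coordinates.  Each term
of~\eqref{eq:chain} becomes $2(u_{n-1}(t) - u_n(t))$.  This
proves~\eqref{eq:death} for the right derivative, and hence, the right
side being continuous, for the ordinary derivative.

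By induction on $n$, the equations~\eqref{eq:death} determine the $u_n$
from their initial values.  For each $k$, the binomial probabilities
$b_{n,k}(t) := \binom{n}{k} e^{-2kt} (1 - e^{-2t})^{n-k}$, taken to be
zero for $n < k$, satisfy the same equations.  Therefore
$$u_n(t) = \sum_{k=0}^n b_{n,k}(t) \, u_k(0) \, .$$
Here $u_k(0)$ is the mean of $f$ over $k$ independent uniform points.
Bounded Lipschitz functions determine a Borel probability measure on a
metric space, and the Borel sets of $\Delta$ include the events that a
given open interval contains a particle, which generate the usual
$\sigma$-field.  The theorem follows.
$\Cox$

\section{The infinite system and a strong solution}
\label{sec:infinite}

A {\em configuration on $\R$} is a locally finite set that is unbounded
above and below, so that every particle has two neighbors.

\begin{defn}[solution] \label{def:solution}
A solution started from a configuration $\xi$ is a family of continuous
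paths $X_t(z)$, $z \in \xi$, with $X_0(z) = z$, such that paths that meet
stay together, each $\xi_t := \{ X_t(z) : z \in \xi \}$ is a
configuration, and each path obeys~\eqref{eq:rule}, with neighbors taken
in $\xi_t$, at all but countably many times.
\end{defn}

Let $\xi^L$ be the set $(\xi \cap [-L,L]) \cup \{ \pm L \}$, extended to
$\R$ by repeated reflection.  The finite system on $[-L,L]$, extended in
the same way, is a solution started from $\xi^L$.  We denote it by
$\xi^L_t$ and its paths by $X^L_t(z)$.  The plan is to repeat
Lemma~\ref{lem:lip} in a metric for which $\xi^L$ is close to $\xi$.  Let
$\rho(\xi,\eta)$ be the Hausdorff distance between $\arctan \xi$ and
$\arctan \eta$.  Then
\begin{equation} \label{eq:truncate}
\rho(\xi,\xi^L) \leq \pi/2 - \arctan L \leq 1/L \, .
\end{equation}
We first bound the sizes of cells.  Write
$\langle x \rangle := \sqrt{1+x^2}$.

\begin{lem} \label{lem:cells}
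Let $\xi$ be sublinear and $T < \infty$.  There is a constant $C$ such
that, in every solution started from $\xi$ and in every $\xi^L_t$, each
cell $[a,b]$ present at a time $t \leq T$ satisfies
\begin{equation} \label{eq:cells}
b - a \leq C \langle x \rangle \qquad \mbox{for all } x \in [a,b] \, .
\end{equation}
\end{lem}

\noindent{\sc Proof:} Paths do not cross, so each cell at time $t$
descends from an initial cell.  While a cell $[a,b]$ of length $\ell$
survives, \eqref{eq:rule} gives $b' \leq \ell$ and $a' \geq -\ell$.  Thus
\begin{equation} \label{eq:growth}
\ell(t) \leq e^{2(t-s)} \ell(s) \qquad \mbox{for } s \leq t \, .
\end{equation}
Integrating the bounds on $a'$ and $b'$, we find that up to time $T$ an
initial cell $I$ stays inside its dilation $I^*$ by the factor $e^{2T}$
about its midpoint.  By sublinearity, all but finitely many $I^*$ are
shorter than their distance from the origin.  Hence~\eqref{eq:cells}
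holds, with a single $C$, for all the $I^*$ and all their subintervals.
A cell of $\xi^L$ in $[-L,L]$ starts inside some $I$, so it too stays
inside $I^*$.  The remaining cells of $\xi^L_t$ are copies of these lying
farther from the origin.
$\Cox$

\medskip

Under~\eqref{eq:cells}, a particle at $x$ has speed at most
$C \langle x \rangle$.  Consequently
\begin{equation} \label{eq:speed}
|\arsinh X_t(z) - \arsinh X_s(z)| \leq C |t-s| \qquad
   \mbox{for } s,t \leq T \, .
\end{equation}
In particular, distant particles remain distant.

\begin{lem} \label{lem:lip line}
If two solutions satisfy~\eqref{eq:cells} up to time $T$, then
$\rho(\xi_t,\eta_t) \leq e^{Kt} \rho(\xi_0,\eta_0)$ for $t \leq T$, where
$K$ depends only on $C$.  If $\xi_0 = \eta_0$, their paths coincide up to
time $T$.
\end{lem}

\noindent{\sc Proof:} Let $\alpha, \theta, \beta$ be the arctangents of
$x^-, x, x^+$.  Rule~\eqref{eq:rule} reads
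$$\theta' = F(\alpha,\theta,\beta)
   := \sin 2\theta - \cos^2 \theta \, (\tan \alpha + \tan \beta) \, .$$
If $m$ is the minimum of $\langle x \rangle$ on a cell, then
by~\eqref{eq:cells} the maximum is at most $(1+C)m$, and the image of the
cell under $\arctan$ has length at most $C/m$.  Put $c := C(1+C)$.  Since
$\cos \arctan x = 1/\langle x \rangle$, all triples that occur lie in the
region of $(-\pi/2,\pi/2)^3$ given by
$$|\theta - \alpha| \leq c \cos \alpha \, , \qquad
  |\theta - \beta| \leq c \cos \beta \, .$$
This region is convex because the cosine is concave.  On it,
$\cos \theta \leq (1+c) \min (\cos \alpha, \cos \beta)$, so the partial
derivatives of $F$ satisfy
$$-(1+c)^2 \leq F_\alpha , \, F_\beta \leq 0 \, , \qquad
  |F_\theta| \leq 2 + 4(1+c) \, .$$

Now measure all distances in the coordinate $\theta$, and form pairs as
in Lemma~\ref{lem:lip}.  Fix $\ee > 0$.  The partner of a distant particle
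is distant on the same side, so by~\eqref{eq:speed} only finitely many
pairs are ever more than $\ee$ apart before time $T$.  Let $D(t)$ be the
maximum of $\ee$ and the distances within these pairs; then
$D(t) \geq \rho(\xi_t,\eta_t)$.  Outside a countable set of times, the
right derivative of $D$ is either zero or the difference of the values of
$F$ at two partners whose angles differ by $D$.  By the mean value theorem
and Lemma~\ref{lem:neighbors}, applied to $\arctan \xi_t$ and
$\arctan \eta_t$, this difference is at most $KD$, where
$K := 2 + 4(1+c) + 2(1+c)^2$.  Integrating and letting $\ee \to 0$, we see
that all partners are within $e^{Kt} \rho(\xi_0,\eta_0)$ of each other at
time $t$.  This proves both assertions.
$\Cox$

\medskip

\noindent{\sc Proof of Theorem}~\ref{th:line}:
By the last two lemmas and~\eqref{eq:truncate}, almost surely
$\rho(\xi_t,\xi^L_t) \leq e^{Kt}/L$ with $K$ not depending on $L$.  Let
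$\Pi$ be Poisson of intensity $\lambda e^{-2t}$ on $\R$.
Corollary~\ref{cor:poisson} says that $\xi^L_t$ has the law of $\Pi^L$.
For bounded $f$ that is Lipschitz with respect to $\rho$, it follows that
$$\E f(\xi_t) = \lim_{L \to \infty} \E f(\xi^L_t)
   = \lim_{L \to \infty} \E f(\Pi^L) = \E f(\Pi) \, .$$
As before, these functions determine the law.
$\Cox$

\medskip

\noindent{\sc Proof of Theorem}~\ref{th:strong}:
Uniqueness is contained in Lemmas~\ref{lem:cells} and~\ref{lem:lip line}.
By~\eqref{eq:speed} and the Arzel\`a--Ascoli theorem, every sequence
$L \to \infty$ has a subsequence along which each path $X^L(z)$ converges
locally uniformly to some $X(z)$.  It suffices to show that such a limit
is a solution.  The limit inherits~\eqref{eq:growth}, so paths that meet
stay together.  It inherits~\eqref{eq:speed}, so each $\xi_t$ is a
configuration and each path has finitely many collisions in bounded time.

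To check~\eqref{eq:rule}, take a compact time interval $J$ in which $X(z)$
has no collision.  Let $p$ and $q$ be the first and last points of $\xi$
whose paths agree with $X(z)$ on $J$.  The neighbors of $X(z)$ are then
$X(p^-)$ and $X(q^+)$, and their distances from it exceed some
$\gamma > 0$.  The width $w := X^L(q) - X^L(p)$ tends to zero uniformly on
$J$.  For large $L$, rule~\eqref{eq:rule} gives $w' \leq 2w - 2\gamma$ as
long as $w > 0$.  Hence $w$ vanishes within time $o(1)$ of the start of
$J$, and on the rest of $J$,
$$\frac{d}{dt} X^L(z) = 2 X^L(z) - X^L(p^-) - X^L(q^+) \, .$$
The integrated form of this equation passes to the limit.
$\Cox$

\begin{remark*}
The path properties listed in~\cite[Theorem~2.3]{LP} follow.  We have just
seen that each path is differentiable between its collisions, and since
the derivative has one-sided limits, the path always has a right
derivative.  For Poisson initial data, collision times are almost surely
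distinct by the union bound used in~\cite{LP}.  Namely, fix $R$, $T$ and
$C$, and suppose that~\eqref{eq:speed} holds and that two cells vanish in
$[-R,R]$ at the same time $t \leq T$.  At the last multiple of a small
$\ee$ before $t$, there are two cells of length $O(\ee)$ in $[-R-1,R+1]$.
By Theorem~\ref{th:line} this has probability $O(\ee^2)$ at each of the
$O(1/\ee)$ possible times.  Now let $\ee \to 0$.
\end{remark*}

\section{Further comments and questions}

Weak solutions are described in~\cite[Definition~7.2]{LP} through their
restrictions to bounded intervals.  Definition~\ref{def:solution} makes
explicit two conventions that we take to be part of the model: every
particle has two neighbors, and every particle descends from an initial
one.  It imposes no growth condition at positive times and does not assume
that a solution is a limit of finite systems.  We make no claim about
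trajectories in which new particles arrive from infinity.

The uniform distribution entered the finite argument only in
Section~\ref{sec:invariance}; the stability estimates are deterministic.
In particular, Theorem~\ref{th:strong} constructs the evolution from any
stationary renewal process with positive gaps of finite mean.  The
universality conjecture~\cite[Conjecture~8.2]{LP} predicts that this
evolution, rescaled by $e^{-2t}$, converges to a Poisson process.  Our
Lipschitz constants grow with time, and they do not decide that question.

\begin{thebibliography}{HNV16}

\bibitem[AKR98]{AKR}
S.~Albeverio, Yu.~G. Kondratiev and M.~R\"ockner.
Analysis and geometry on configuration spaces.
{\em J. Funct. Anal.}, 154:444--500, 1998.

\bibitem[EMS13]{EMS}
S.~N. Evans, B.~Morris and A.~Sen.
Coalescing systems of non-Brownian particles.
{\em Probab. Theory Related Fields}, 156, 2013.  arXiv:0912.0017.

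\bibitem[HNV16]{HNV}
M.~Helmers, B.~Niethammer and J.~J.~L. Vel\'azquez.
Mathematical analysis of a coarsening model with local interactions.
{\em J. Nonlinear Sci.}, 26, 2016.  arXiv:1509.04917.

\bibitem[KR16]{KR}
D.~C. Kaspar and F.~Rezakhanlou.
Scalar conservation laws with monotone pure-jump Markov initial conditions.
{\em Probab. Theory Related Fields}, 165, 2016.  arXiv:1502.04795.

\bibitem[LP17]{LP}
E.~A. Lazar and R.~Pemantle.
Coarsening in one dimension: invariant and asymptotic states.
{\em Israel J. Math.}, 221:59--84, 2017.
Numbered statements refer to arXiv:1505.07893.

\bibitem[Mul91]{Mu}
W.~W. Mullins.
A one dimensional nearest neighbor model of coarsening.
{\em Acta Metall. Mater.}, 39:2081--2090, 1991.

\end{thebibliography}

\end{document}
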